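\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The failure of the $I^{(3)}\subset I^2$ containment,\\ without generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   This note gives a short proof of the theorem of Dumnicki, Szemberg and
   Tutaj-Gasi\'nska that
   $$I^{(3)}\not\subset I^2$$
   for the ideal $I$ of the twelve points of the dual Hesse configuration.
   The proof requires no knowledge of the generators or syzygies of $I$.
   Once monomials are sorted by their exponents modulo $3$, it comes down to
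   the fact that two points determine a line. The same argument covers all
   Fermat arrangements.

   \medskip\noindent
   \textbf{Mathematics Subject Classification (2020)}\enspace
   14N20 $\cdot$ 13F20 $\cdot$ 13A50
\end{abstract}

\section{Introduction}
\label{sec:intro}
   Let $I\subset\C[x,y,z]$ be the homogeneous ideal of a finite set
   $W\subset\P^2$, and write $I(P)$ for the ideal of a single point $P$.
   The \emph{symbolic powers} of $I$ are the ideals
   $$I^{(r)}=\bigcap_{P\in W}I(P)^r.$$
   By theorems of Ein, Lazarsfeld and Smith \cite{ELS01} and of Hochster and
   Huneke \cite{HoHu02}, one always has $I^{(4)}\subset I^2$. Huneke asked
   whether the exponent $4$ can be lowered, see \cite[Problem 0.4]{Hun06}.
\begin{question}[Huneke]\label{q:huneke}
   Does $I^{(3)}\subset I^2$ hold for every finite set $W\subset\P^2$?
\end{question}
   Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite[Theorem 2.2]{DST13} showed
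   that it does not: for the twelve points of the dual Hesse configuration, the
   product of the nine configuration lines lies in $I^{(3)}$ and not in $I^2$.
   Most of their proof goes into showing that three explicit quartics generate
   $I$. A comparison of coefficients then finishes it. Harbourne and Seceleanu
   \cite{HaSe15} carried this comparison over to all Fermat arrangements in
   characteristic different from $2$, and Malara and Szpond \cite{MaSz17} to
   higher dimensions. A different proof, due to Seceleanu
   \cite[Section 4.1]{Sec15}, uses local duality and the minimal free
   resolutions of $I^2$ and $I^3$. See \cite{DrSe21} for reflection arrangements
   in general. All these arguments depend on a set of generators of $I$.

   We give here a proof in which this step disappears. The group of
   diagonal symmetries of the configuration splits $I$ into eigenspaces, and a
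   degree count shows that, up to scalars, only three products of eigenvectors
   can contribute to the product of the lines. Evaluation at three points rules
   them out. None of the results quoted above is used.

   The idea of disproving the containment by looking at $I^2$ as a
   representation of a symmetry group is not new. Bauer, Di Rocco, Harbourne,
   Huizenga, Seceleanu and Szemberg \cite[Proposition 8.1]{BDHHSS19} applied it
   to the Klein and Wiman configurations, by a character computation which
   starts from the generators of the ideal. The observation added here is that,
   for the diagonal group of a Fermat arrangement, the relevant eigenvectors can
   be read off directly from the points.

\section{The dual Hesse configuration}
\label{sec:Hesse}
   Fix a primitive cube root of unity $\eps$. Throughout this section $I$ is
   the ideal of the twelve points
   $$(1:0:0),\quad (0:1:0),\quad (0:0:1)\quad\mbox{ and }\quad
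     (1:\eps^i:\eps^j),\quad 0\leq i,j\leq 2.$$
   We put
   $$X=x^3,\qquad Y=y^3,\qquad Z=z^3.$$
   The nine lines of the configuration are given by the linear factors of
   $x^3-y^3$, $y^3-z^3$ and $z^3-x^3$.

   Call a nonzero form $g\in\C[x,y,z]$ \emph{pure} if the exponent vectors of
   its monomials are all congruent modulo $3$. In other words, $g=mG$, where $m$
   is a monomial in $x,y,z$ and $G$ is a form in $X,Y,Z$. A product of pure
   forms is pure.

   As a vector space, $I$ is spanned by pure forms. Indeed, multiplying a
   coordinate by $\eps$ permutes the twelve points. So together with a form $g$
   the ideal $I$ contains
   \begin{equation}\label{eq:average}
      \frac1{27}\sum_{i,j,k=0}^{2}\eps^{-(ai+bj+ck)}\,g(\eps^ix,\eps^jy,\eps^kz),
   \end{equation}
   which is the sum of the terms of $g$ with exponent vector congruent to
   $(a,b,c)$.

\begin{lemma}\label{lem:products}
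   Let $g,h\in I$ be pure forms such that $gh$ is a cubic in $X,Y,Z$.
   Then $gh$ is a scalar multiple of
   $$X(Y-Z)^2,\quad Y(Z-X)^2\quad\mbox{ or }\quad Z(X-Y)^2.$$
\end{lemma}
\begin{proof}
   Write $g=mG$ and $h=nH$ as above. Then $mn$ is a monomial in $X,Y,Z$ and,
   with degrees taken in these variables,
   $$\deg(mn)+\deg G+\deg H=3.$$
   The forms $G$ and $H$ vanish at $(1,1,1)$ because $g$ and $h$ do, so their
   degrees are positive. Also $mn\neq1$, since otherwise one of $g=G$ and $h=H$
   would be a nonzero linear form in $X,Y,Z$ vanishing at all three coordinate
   points. Hence all three degrees equal $1$.

   By symmetry we may assume that $mn=Z$. Then $m$ and $n$ are powers of $z$, so
   they do not vanish at $(0,0,1)$. Thus the linear forms $G$ and $H$ vanish at
   $(0,0,1)$ as well as at $(1,1,1)$, and both are multiples of $X-Y$.
\end{proof}

\begin{theorem}[Dumnicki, Szemberg, Tutaj-Gasi\'nska]\label{thm:Hesse}
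   The product of the nine lines,
   $$f=(x^3-y^3)(y^3-z^3)(z^3-x^3)=(X-Y)(Y-Z)(Z-X),$$
   satisfies $f\in I^{(3)}$ and $f\notin I^2$.
\end{theorem}
\begin{proof}
   All three factors of $f$ vanish at each point $(1:\eps^i:\eps^j)$, and at
   each coordinate point one of them vanishes to order $3$. Hence $f\in I^{(3)}$.

   Suppose that $f\in I^2$. Then $f$ is a sum of products $gh$ of pure forms
   $g,h\in I$. Such a product is pure, so either it is a cubic in $X,Y,Z$, or
   none of its monomials is. As $f$ is a cubic in $X,Y,Z$, the products of the
   second kind add up to zero, and Lemma \ref{lem:products} gives
   $$(X-Y)(Y-Z)(Z-X)=\alpha X(Y-Z)^2+\beta Y(Z-X)^2+\gamma Z(X-Y)^2$$
   with $\alpha,\beta,\gamma\in\C$. Evaluating at $(1,1,0)$, $(0,1,1)$ and
   $(1,0,1)$ we find
   \begin{equation}\label{eq:final}
      \alpha+\beta=\beta+\gamma=\gamma+\alpha=0.
   \end{equation}
   Therefore $\alpha=\beta=\gamma=0$ and $f=0$, which is absurd.
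\end{proof}

\section{Fermat arrangements}
\label{sec:Fermat}
   Nothing in Lemma \ref{lem:products} depends on $X,Y,Z$ being third powers.
   Let $d\geq3$ and let $K$ be a field containing a root of unity $\eta$ of
   order exactly $d$. In particular $d$ is invertible in $K$. Let
   $I_d\subset K[x,y,z]$ be the ideal of the three coordinate points and the
   $d^2$ points $(1:\eta^i:\eta^j)$. These are the intersection points of the
   Fermat arrangement, whose equation is
   $$f_d=(x^d-y^d)(y^d-z^d)(z^d-x^d).$$
   The non-containment in the next statement was announced over $\C$ in
   \cite[Section 3]{DST13} and proved in \cite{HaSe15}.
\begin{theorem}\label{thm:Fermat}
   We have $f_d\in I_d^{(3)}$. Moreover $f_d\notin I_d^2$ if and only if
   $\operatorname{char}K\neq2$.
\end{theorem}
\begin{proof}
   The three factors of $f_d$ vanish at each point $(1:\eta^i:\eta^j)$, and at
   each coordinate point one of them vanishes to order $d\geq3$. This gives the
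   first claim.

   Now put $X=x^d$, $Y=y^d$, $Z=z^d$ and define pure forms by congruence modulo
   $d$. Replace \eqref{eq:average} by
   $$\frac1{d^3}\sum_{i,j,k=0}^{d-1}\eta^{-(ai+bj+ck)}\,g(\eta^ix,\eta^jy,\eta^kz)$$
   to see that pure forms span $I_d$. Lemma \ref{lem:products} and its proof
   hold word for word. Since $f_d$ is again the cubic $(X-Y)(Y-Z)(Z-X)$, the
   assumption $f_d\in I_d^2$ leads as before to a nonzero solution of
   \eqref{eq:final} in $K$. There is none if $\operatorname{char}K\neq2$.

   If $\operatorname{char}K=2$, then
   $$f_d=X(Y-Z)^2+Y(Z-X)^2+Z(X-Y)^2.$$
   The summands are divisible by the squares of $x(Y-Z)$, $y(Z-X)$ and $z(X-Y)$
   respectively. These three forms vanish at all $d^2+3$ points, so
   $f_d\in I_d^2$.
\end{proof}

   In geometric terms, we have passed to the quotient of $\P^2$ by the diagonal
   group, under the map $(x:y:z)\mapsto(X:Y:Z)$. For every $d$ the image of the
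   configuration is the same set of four points, namely the coordinate points
   and $(1:1:1)$. This is why the proof does not depend on $d$. Finite maps of
   the plane were used by Akesseh \cite{Ake17} to pull back known
   counterexamples to Question \ref{q:huneke}. The mechanism here is different,
   as the four points form a complete intersection and are not a counterexample
   themselves.

   Our argument relies on an abelian group of symmetries with very few orbits on
   the points, so it does not apply as it stands to the configurations studied
   in \cite{BDHHSS19}.
\begin{question}
   Can the non-containment for the Klein and Wiman configurations also be read
   off from the orbits of points, without determining generators of the ideal?
\end{question}

\end{document}
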